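\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\BB}{\mathbb B}
\newcommand{\OB}{\mathcal O\mathbb B}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Selmer groups and Tate classes over the abelian pro-$p$ extensions of a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

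\begin{abstract}
For function fields of curves in characteristic zero, we prove analogues of Mazur's cotorsion and finite generation conjectures. The main theorem covers every finitely ramified abelian pro-$p$ extension and Tate classes of every codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and the questions}

Let $A$ be an abelian variety over a number field $K$, and let $K_\infty/K$ be a $\Zp$-extension with Iwasawa algebra $\Lambda$. For the cyclotomic extension, Mazur \cite{Maz} predicted that $A(K_\infty)$ is finitely generated and that the Selmer group is $\Lambda$-cotorsion when $A$ is ordinary at $p$. Kato \cite{Kato} and Rohrlich \cite{Roh} proved this for elliptic curves over $\mathbb Q$ and abelian $K$. For other $\Zp$-extensions the question is open already for a non-CM elliptic curve over an imaginary quadratic field (see \cite[\S4]{Lim}).

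Lee \cite{Lee} showed that the dual of $A(K_\infty)\otimes\Qp/\Zp$ is always pseudo-isomorphic to a direct sum of $\Lambda^r$ and of quotients of $\Lambda$ by cyclotomic polynomials. Assuming a control theorem and the finiteness of the Tate--Shafarevich group at every layer, he also read off both the Mordell--Weil and the Tate--Shafarevich modules from the Selmer module. These results leave open whether $r$ and the corank of the Selmer group vanish.

We do not settle this over number fields, and our theorems do not apply to them. We settle the corresponding problem over function fields of characteristic zero.

Let $k$ be a finitely generated field of characteristic zero, $C/k$ a smooth projective geometrically connected curve, and $U=C\setminus S$ an affine open subset with a point $u\in U(k)$. Let $U_n\to U_{\bar k}$ be the maximal abelian \'etale cover of exponent $p^n$. Over $K=\bar k(C)$ the full Selmer group grows with the degree of the cover for topological reasons. The counterpart of the Selmer group of a number field is its part fixed by $G_k=\mathrm{Gal}(\bar k/k)$, or by an open subgroup.

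For a $\Qp$-local system $V$ on $U$, write $H^1_!$ for the image of $H^1_c$ in $H^1$, and put
$$\mathcal T(U_n,V)=\{z\in H^1_!(U_n,V) : z \text{ is fixed by an open subgroup of } G_k\}.$$
For $V=V_pA$ this space contains the Kummer classes of the points of $A$. The Tate conjecture says that they span it, and it plays the part of the finiteness hypothesis of \cite{Lee}.

\begin{ques}
Is the dimension of $\mathcal T(U_n,V)$ bounded in $n$? In particular, are Selmer coranks and Mordell--Weil ranks bounded in every finitely ramified $\Zp^d$-extension of $K$?
\end{ques}

\begin{ques}
Can the Tate conjecture for all the layers be checked at a single layer?
\end{ques}

\subsection{Main theorems and consequences}

Throughout, $p$ is any prime.

\begin{thmx}
Let $f:\mathcal X\to U$ be smooth and projective, and let $V=R^af_*\Qp(b)$. There is an $n_0$ such that $\mathcal T(U_n,V)=\mathcal T(U_{n_0},V)$ for all $n\ge n_0$.
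\end{thmx}

\begin{remark}
(1) There is no hypothesis on reduction, monodromy or Galois image, and the Tate conjecture is not assumed. The proof gives no bound for $n_0$.

(2) One cannot replace $H^1_!$ by $H^1$, as the Kummer classes of the units $1-\zeta x^{1/p^n}$ show. The statement also fails in positive characteristic, by Ulmer's examples \cite{Ulm}.
\end{remark}

Now let $A$ be an abelian scheme over $U$.

\begin{thmx}
Let $K_\infty/K$ be an abelian pro-$p$ extension unramified on $U$.
\begin{enumerate}
\item The $\Zp$-corank of $\Sel_{K'}(A)_p^{G}$ is bounded as $K'$ runs over the finite subextensions and $G$ over the open subgroups of $G_k$ stabilizing $K'$.
\item Suppose that $\Gamma=\mathrm{Gal}(K_\infty/K)\simeq\Zp^d$ with $d\geq1$, and that $G_k$ stabilizes $K_\infty$. Then $\Sel_{K_\infty}(A)_p^{H'}$ is a cotorsion $\Zp[\![\Gamma]\!]$-module for every open subgroup $H'$ of $\ker(G_k\to\mathrm{Aut}\,\Gamma)$.
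\end{enumerate}
\end{thmx}

It follows that the free part $\Lambda^r$ of Lee's theorem does not occur.

\begin{thmx}
Let $\Omega\supset k$ be algebraically closed, and let $K_\infty/\Omega(C)$ be an abelian pro-$p$ extension unramified on $U$. If $A$ has no isotrivial factor, then $A(K_\infty)$ is finitely generated. For a $\Zp$-extension there is therefore an injection with finite cokernel
$$(A(K_\infty)\otimes\Qp/\Zp)^\vee\hookrightarrow\bigoplus_{i=1}^{m}\Lambda/\Phi_{p^{b_i}}(1+T),$$
where $\Phi_{p^b}$ is the cyclotomic polynomial.
\end{thmx}

Our last theorem answers the second question.

\begin{thmx}
Let $\mathcal X_n=\mathcal X\times_UU_n$. There is an $n_0$ such that, for all $m$ and all $n\ge n_0$, every class of $H^{2m}(\mathcal X_n,\Qp(m))$ fixed by an open subgroup of $G_k$ is pulled back from $\mathcal X_{n_0}$. If these classes are algebraic on $\mathcal X_{n_0}$, they are algebraic on every $\mathcal X_n$.
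\end{thmx}

\subsection{Comparison with the former work}

\begin{itemize}
\item Stiller \cite{Sti} and Fastenberg \cite{Fas} bounded ranks in Kummer towers for elliptic surfaces with special numerical invariants. Silverman \cite{Sil} studied unramified abelian towers assuming the Tate conjecture. Ellenberg \cite{Ell} brought Iwasawa modules to the problem and proved finite rank under conditions on the Galois image.
\item Mordell--Weil groups over unramified abelian extensions of function fields are the subject of the recent preprint \cite{MW}, and we claim no priority for Theorem C where it overlaps with that work. Our main results are Theorems A, B and D, which concern classes not known to come from points or cycles.
\item We rely on the logarithmic $p$-adic Hodge theory of \cite{DLLZ1,DLLZ2,LLZ}. The localization at the zeros of a one-form is a form of stationary phase for Mellin transforms (compare \cite{LS}), computed as in geometric Sen theory \cite{Pan}. The curve of characters in Section 4 is modelled on \cite{ST}. The independence argument of Section 5 is in the spirit of Sinnott \cite{Sin}, and the appendix adapts an argument of Hida \cite{Hida}.
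\end{itemize}

\subsection{Organization of the paper}

\begin{itemize}
\item Section 2 reduces Theorem A to the non-existence of certain eigenvectors in an Iwasawa module.
\item Section 3 attaches to such an eigenvector an algebraic differential form at each character of finite order.
\item Section 4 shows, by $p$-adic analytic continuation, that certain polar parts built from these forms stay in a fixed finite-dimensional space.
\item Section 5 shows that this is impossible.
\item Section 6 deduces Theorems B, C and D. The appendix contains the lemma on $\Lambda$-modules used in Section 2.
\end{itemize}

\subsection{Notations}

\begin{itemize}
\item $\pi=\pi_1(U_{\bar k},u)$ is a free profinite group of finite rank, and $G_k$ acts on it through $u$. We write $I_s\subset\pi$ for an inertia group at $s\in S$.
\item For $\Gamma\simeq\Zp^d$, the group of its $\Qb^\times$-valued characters of finite order is $\widehat\Gamma$, and $[\gamma]\in\Zp[\![\Gamma]\!]$ is the element given by $\gamma\in\Gamma$.
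\item A subset of $\widehat\Gamma$ is \emph{dense} if no nonzero element of $\Zp[\![\Gamma]\!]$ vanishes on it. A statement holds for \emph{general} $\chi$ if it holds outside the zeros of some nonzero element.
\item $t\in B_\dR^+$ is Fontaine's period, and $B_h=B^+_\dR/t^h$.
\end{itemize}

\section{The Iwasawa module of a tower}

In this section we state the $\Lambda$-adic theorem and deduce Theorem A from it.

We may enlarge $k$ by a finite extension. We may also replace $U$ by a connected finite \'etale cover $U'$, because $U'\times_UU_n$ has a bounded number of components, each dominated by $U'_n$, and pullback on $H^1_!$ is injective. So we assume that \emph{the local monodromy of $V$ is unipotent}.

\subsection{The $\Lambda$-adic statement}

Let $\Gamma\simeq\Zp^d$, $d\ge1$, be a $G_k$-stable quotient of $\pi$. Put $\Lambda=\Zp[\![\Gamma]\!]$ and $Q=\mathrm{Frac}\,\Lambda$, and let $\psi:\pi\to\Lambda^\times$ be the tautological character. For a stable lattice $V^\circ\subset V_u$, set
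$$N=H^1(\pi,V^\circ\otimes\Lambda(\psi)),\qquad N_!=\ker\Big(N\to\bigoplus_{s\in S}H^1(I_s,V^\circ\otimes\Lambda(\psi))\Big).$$
Since $\pi$ and $I_s$ are free, each of these $H^1$ is the cokernel of a map of finite free $\Lambda$-modules and commutes with base change. Hence
\begin{equation}\label{eq:fibre}
N_!\otimes_{\Lambda,\chi}\Qb=H^1_!(U_{\bar k},V\otimes\chi)\quad\text{for general }\chi\in\widehat\Gamma .
\end{equation}
The group $G_k$ acts semilinearly on $N$, and $H=\ker(G_k\to\mathrm{Aut}\,\Gamma)$ acts linearly.

\begin{theorem}\label{thm:lambda}
Let $H'\subset H$ be open and let $c:H'\to\Gamma$ be a continuous homomorphism. If $z\in N_!\otimes Q$ satisfies $gz=[c(g)]z$ for all $g\in H'$, then $z=0$.
\end{theorem}

The proof occupies Sections 3--5.

\subsection{Proof of Theorem A}

Let $\Gamma_0$ be the maximal abelian pro-$p$ quotient of $\pi$. Let $\Sigma$ be the set of $\chi\in\widehat\Gamma_0$ such that $H^1_!(U_{\bar k},V\otimes\chi)$ has a nonzero vector fixed by an open subgroup of $G_k$. The space $H^1_!(U_n,V)\otimes\Qb$ is the sum of these spaces over $\chi^{p^n}=1$, so it suffices to show that $\Sigma$ is finite.

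Suppose that it is infinite. Its closure in Monsky's topology (Theorem \ref{thm:monsky}) then has a component $\chi_0\widehat\Gamma$, where $\Gamma$ is a nonzero torsion-free quotient of $\Gamma_0$, and $\chi_0^{-1}\Sigma\cap\widehat\Gamma$ is dense in $\widehat\Gamma$. The group $G_k$ permutes the finitely many components, so after enlarging $k$ the quotient $\Gamma$ is $G_k$-stable.

Replace $U$ by the cover cut out by $\chi_0$, and $\Gamma$ by the corresponding open subgroup. Then $\chi_0=1$. By \eqref{eq:fibre}, the fibre of $N_!$ has a nonzero vector with finite $H$-orbit at a dense set of characters. Lemma \ref{lem:eigen} produces an eigenvector forbidden by Theorem \ref{thm:lambda}. \qed

\section{De Rham classes attached to an eigenvector}

Until the end of Section 5 we suppose that Theorem \ref{thm:lambda} fails. After enlarging $k$ we have $H'=H$. There are finitely many eigenspaces of the given kind and $G_k$ permutes them, so we may also assume that ours is $G_k$-stable. Its intersection with the image of $N_!$ is a finitely generated $\Lambda$-module $M$ of rank $r\geq1$, on which $H$ acts by $[c]$.

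Choose a nonzero $\beta\in p\Lambda$ such that $N[1/\beta]$ is free and $M[1/\beta]$ is a free direct summand of it. Call $\chi\in\widehat\Gamma$ \emph{good} if $\chi(\beta)\ne0$. Let $S_0$ be the set of $s\in S$ for which $I_s$ has trivial image in $\Gamma$.

\subsection{Choice of a place}

\begin{lemma}\label{lem:place}
There is an embedding of $k$ in a finite extension $L$ of $\Qp$ for which $\Gamma$ has a nonzero Hodge--Tate weight.
\end{lemma}

\begin{proof}
Frobenius elements act on $H_1(U_{\bar k},\Qp)$ with weights $-1$ and $-2$, so $\det\Gamma$ has infinite order. By Katz--Lang \cite{KL}, a power of it is a character of the Galois group of the algebraic closure $k_0$ of $\mathbb Q$ in $k$. A further power cuts out a $\Zp$-extension of $k_0$, which is infinitely ramified at some prime above $p$. Extend the corresponding embedding of $k_0$ to $k$. Inertia then has infinite image on $\Gamma$, so the weights are not all zero \cite{Sen}.
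\end{proof}

We fix this embedding, and we enlarge $L$ whenever convenient.

\subsection{Results from $p$-adic Hodge theory}

Let $W$ be a de Rham representation of an open subgroup of $G_L$, with coefficients in a finite extension $E\subset\Qb$ of $\Qp$. We write $D(W)$ for the filtered $\Qb$-space of vectors in $W\otimes_EB_\dR$ with open stabilizer.

Give $C$ the log structure along $S$. Let $\BB^+$ and $\OB$ be the sheaves $\BB^+_\dR$ and $\OB_{\dR,\log}$ on its pro-Kummer-\'etale site. We use the following facts, for $C$ and for its finite covers.

\smallskip
\noindent\textbf{(P1)} A local system on $U_L$ with one de Rham stalk is de Rham \cite{LZ}. If $\mathbb L$ is de Rham with unipotent local monodromy, there is a filtered vector bundle $\mathcal L$ on $C$, with a logarithmic connection having nilpotent residues, and a filtered horizontal isomorphism $\mathbb L\otimes\OB\simeq\mathcal L\otimes\OB$. This is compatible with tensor products \cite[\S3.2]{DLLZ2}. For $V$ one gets the canonical extension $(\VV,\nabla)$ of the Gauss--Manin connection \cite{Sch}. It is semisimple on every finite \'etale cover of $U$ \cite[\S4.2]{Del}.

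\smallskip
\noindent\textbf{(P2)} The representation $H^1(U_{\bar L},\mathbb L)$ is de Rham, and the Poincar\'e lemma gives
$$\Fil^wD(H^1(U_{\bar L},\mathbb L))=\mathbb H^1\big(C_{\bar L},\ \Fil^w\mathcal L\to\Fil^{w-1}\mathcal L\otimes\Omega^1(\log S)\big)$$
\cite[\S\S2.4, 3.2]{DLLZ2}. Thus, if a class $m$ in this space is represented on an affinoid by a form $v$, the image of $t^{-w}m$ in the cohomology of $\mathbb L\otimes\BB^+$ on that affinoid is the torsor of primitives of $t^{-w}v$ in $\Fil^0(\mathcal L\otimes\OB)$. The comparison respects compact supports \cite{LLZ}. So if $m$ comes from $H^1_!$, each residue of $v$ lies in the image of the residue of the connection.

\smallskip
\noindent\textbf{(P3)} Let $\mathsf D$ be a closed disc over $\Cp$ with coordinate $x$ and log structure at $x=0$. Let $\widetilde{\mathsf D}$ be the $\widehat{\mathbb Z}(1)$-cover obtained by adjoining all roots of $x$, and put $X=[x^\flat]$. Over $\widetilde{\mathsf D}$ one has $\OB^+=\BB^+[\![\log(x/X)]\!]$ \cite[\S2.3]{DLLZ2}.

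Put $\BB_h=\BB^+/t^h$, and let $\DD\to\widetilde{\mathsf D}$ be a pro-finite \'etale torsor under a group $\Delta^0$. By almost purity \cite[\S5]{DLLZ1}, $\BB_h(\DD)$ has $\Delta^0$-invariants $\BB_h(\widetilde{\mathsf D})$ and no higher continuous cohomology. The same holds for Tate algebras over these rings.

\subsection{The form $\omega$}

By Lemma \ref{lem:place}, $\Fil^1D(\mathrm{Hom}(\Gamma,\Qp))$ is a nonzero subspace of $H^0(C_{\bar L},\Omega^1(\log S))$. Its elements are regular at $S_0$. For $s\in S\setminus S_0$, the restriction $\mathrm{Hom}(\Gamma,\Qp)\to\mathrm{Hom}(I_s,\Qp)$ is onto, so by strictness some element has a nonzero residue at $s$.

Choose a nonzero $L$-rational $\omega$ in this space with a pole at every point of $S\setminus S_0$. Let $Z$ be its set of zeros as a section of $\Omega^1(\log S)$. Then $S_0\subset Z\subset U\cup S_0$, and the $\Gamma$-cover $\widetilde C\to C$ is unramified at $Z$.

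By (P2) for the constant sheaf, there are a section $\ell$ of $\Fil^1\OB^+$ on $\widetilde C$ and a homomorphism $\varpi:\Gamma\to B^+_\dR$, nonzero modulo $t$, such that
\begin{equation}\label{eq:ell}
d\ell=\omega,\qquad\gamma\ell=\ell+t\varpi(\gamma)\quad(\gamma\in\Gamma).
\end{equation}
Here $t\varpi$ is $\omega$, viewed in $\mathrm{Hom}(\Gamma,B_\dR)$. We normalize $\ell$ to vanish at the base point, which makes it $G_L$-invariant. We scale $\omega$ so that $\varpi$ modulo $t$ takes values in $\mathcal O_{\Cp}$.

Let $\lambda$ be a variable fixed by $G_L$, and put $\sigma=t\lambda$. Each $\chi\in\widehat\Gamma$ gives a homomorphism
\begin{equation}\label{eq:expand}
\Lambda\to B_\dR^+[\![\sigma]\!],\qquad[\gamma]\mapsto\chi(\gamma)\exp(\sigma\varpi(\gamma)).
\end{equation}
We put
$$\nabla_\lambda=\nabla-\lambda\omega,\qquad\Fil^w(\VV[\lambda])=\sum_{j\ge0}\lambda^j\,\Fil^{w+j}\VV .$$
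The last sum is finite.

\subsection{A lift of the Sen operator}

Let $\mathcal G$ be the image of $G_L$ in $\mathrm{Aut}\,\Gamma\times\mathrm{Aut}\,M$. It is an extension of a closed subgroup of $\mathrm{Aut}\,\Gamma$ by a closed subgroup of $\Gamma$, so it is a $p$-adic Lie group. This is where the hypothesis on the action of $H$ is used. Let $\mathfrak g$ be its Lie algebra.

For good $\chi$ let $\mm_\chi\subset\Lambda[1/p]$ be its kernel, and put $M_{\chi,\nu}=M[1/p]/\mm_\chi^\nu$. Let $U_\chi\subset C_\chi$ be the cover cut out by $\chi$. The local system $\Lambda[1/p]/\mm_\chi^\nu$ is the twist by $\chi$ of a unipotent system $\mathcal Log_\nu$, whose stalk at $u$ is $\mathrm{Sym}^{<\nu}(\Gamma\otimes\Qp)$. So $M_{\chi,\nu}$ lies in an eigenspace of $\mathrm{Gal}(U_\chi/U)$ on $H^1_!(U_\chi,V\otimes\mathcal Log_\nu)\otimes\Qp(\chi)$. By (P1) and (P2) it is de Rham.

The algebra $\mathfrak g$ acts faithfully on $(\Gamma\otimes\Qp)\oplus M_{\chi,2}$, so its adjoint representation is de Rham too. By Sen \cite{Sen}, one element of $(\mathfrak g\otimes\Cp)^{G_L}$ induces the Sen operator on all finite-dimensional representations of open subgroups of $\mathcal G$. Since $\mathfrak g$ is de Rham, this element lifts to
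$$\Theta\in(\mathfrak g\otimes B^+_\dR)^{G_L}.$$

Let $W$ be a de Rham representation of an open subgroup of $\mathcal G$. Then $\Theta$ acts on $D(W)$ and preserves the filtration. With the appropriate sign, it acts by $j$ on $\mathrm{gr}^j$. Hence \emph{$\Theta$ is semisimple on $D(W)$, and its eigenspace for $j$ lies in $\Fil^j$.} In particular $\Theta\omega=\omega$, that is, $\varpi\circ\Theta=-\varpi$. So \eqref{eq:expand} intertwines $\Theta$ with $-\sigma\partial_\sigma$.

\begin{lemma}\label{lem:classes}
Let $\chi$ be good. For $1\le a\le r$ there are an integer $w_a$, in a finite set independent of $\chi$, and a \v Cech $1$-cocycle $v_a$ of the complex
$$\nabla_\lambda:\Fil^{w_a}(\VV[\lambda])\to\Fil^{w_a-1}(\VV[\lambda])\otimes\Omega^1(\log S)$$
on $C_\chi$, with the following properties.
\begin{enumerate}
\item The class of $v_a$ is an eigenvector of $\mathrm{Gal}(C_\chi/C)$ with character $\chi^{\pm1}$, for a fixed sign. Its image in $H^1_\dR(U_\chi,\VV[\lambda],\nabla_\lambda)$ is not $\Qb[\lambda]$-torsion.
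\item At the points above $S_0$, the residue of $v_a$ lies in the image of the residue of $\nabla$.
\item Let $m_a\in M\otimes_\Lambda B_\dR[\![\lambda]\!]$ be the \'etale class corresponding to $v_a$. For every $h$, the elements $\lambda^{w_a}m_a$ give a basis of $M\otimes_\Lambda B_h(\!(\sigma)\!)$ killed by $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an eigenbasis of $D(M_{\chi,1})$ for $\Theta$, with eigenvalues $w_a$. These are jumps of the Hodge filtration of $H^1(U_\chi,V)$, so they are bounded in terms of $\VV$. By semisimplicity the basis lifts to compatible eigenvectors $m_a\in\Fil^{w_a}D(M_{\chi,\nu})$, $\nu\geq1$. Push these forward by \eqref{eq:expand}. The elements $t^{-w_a}m_a$ form a basis of $M\otimes B^+_\dR[\![\sigma]\!]$, because they do so modulo $(t,\sigma)$. As $\Theta\lambda=-\lambda$, we obtain (3).

By \eqref{eq:ell}, the pushout of $\mathcal Log_\nu\otimes\OB$ has the invariant basis $\exp(-\lambda\ell)$ over $\OB[\lambda]/\lambda^\nu$. In this basis the connection is $d-\lambda\omega$. So (P2) gives compatible classes of the displayed complex modulo $\lambda^\nu$. That complex is independent of $\nu$ for large $\nu$, and this defines $v_a$.

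On the affine curve $U_\chi$, the functor $H^1$ commutes with this pushout. Since $\chi$ is good, the $m_a$ are therefore part of a basis of the relevant eigenspace of $\varprojlim_\nu H^1_\dR(U_\chi,\VV[\lambda]/\lambda^\nu)$, which is a free $\Qb[\![\lambda]\!]$-module. This gives (1). Property (2) is the last assertion of (P2), since $\omega$ is regular at $S_0$.
\end{proof}

\section{Interpolation of polar parts}

In this section we compare the cocycles $v_a$ for different characters.

Let $\partial=\nabla/\omega$, an operator on meromorphic sections of $\VV$. On Laurent series in $\lambda^{-1}$ with meromorphic coefficients, $\nabla_\lambda$ has the inverse
\begin{equation}\label{eq:inverse}
\nabla_\lambda^{-1}v=-\sum_{j\ge0}\lambda^{-j-1}\partial^j(v/\omega).
\end{equation}
For each $s\in Z$ fix a point $\tilde s$ of $\widetilde C$ above it. This identifies a formal neighbourhood in each $C_\chi$ with that of $s$. Two forms representing $v_a$ near $\tilde s$ differ by $\nabla_\lambda$ of a regular section, so the polar part of $\nabla_\lambda^{-1}v_a$ at $\tilde s$ is well defined.

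\begin{prop}\label{prop:polar}
There is an infinite set $\Xi$ of good characters with the following property. For each $s\in Z$, the polar parts at $\tilde s$ of the series $\lambda^{w_a}\nabla_\lambda^{-1}v_a$, for $\chi\in\Xi$ and $1\le a\le r$, span a finite-dimensional $\Qb$-space.
\end{prop}

\subsection{A curve of characters}

Put $\Lambda_n=\Zp[\![p^n\Gamma]\!]$. Each value of $\varpi$ in $B_h$ is the sum of an element of $A_{\inf}$ and a nilpotent element, so $\varpi(\Gamma)$ generates a bounded subring. Thus $[\gamma]\mapsto\exp(\sigma\varpi(\gamma))$ defines a map $\Lambda_n\to B_h\langle p^{n-2}\sigma\rangle$. Set
$$R_{n,h}=\Lambda\otimes_{\Lambda_n}B_h\langle p^{n-2}\sigma\rangle .$$
This ring is obtained by adjoining $p^n$-th roots of $d$ units. It is finite \'etale and Galois over $B_h\langle p^{n-2}\sigma\rangle$, with group $\widehat\Gamma[p^n]$. Its points over $\sigma=0$ are the characters $\chi\in\widehat\Gamma[p^n]$, and its completion at $\chi$ is $B_h[\![\sigma]\!]$, with the $\Lambda$-structure \eqref{eq:expand}.

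A connected factor of $R_{n,h}$ is flat over $B_h$ and is a domain modulo $t$. Hence it injects into its completion at any of its points. We call this the \emph{identity principle}.

\begin{lemma}\label{lem:Xi}
Fix a good $\chi_1$. Let $\Xi$ be the set of good $\chi$ that lie on the same connected component of $\mathrm{Spec}\,R_{n,1}$ as $\chi_1$ for some $n$. Then $\Xi$ is infinite.
\end{lemma}

\begin{proof}
The points over $\sigma=0$ of that component form a coset $\chi_1J_n$, where $J_n$ is its Galois group. The groups $J_n$ increase with $n$.

Suppose that $p^j$ kills all of them. Then $[\gamma]^{p^j}$, restricted to the component, lies in $\Cp\langle p^{n-2}\sigma\rangle$ for every $n$. So $\exp(p^j\sigma\varpi(\gamma))$ modulo $t$ is entire, which is false for a suitable $\gamma$.

Therefore $\bigcup J_n$ is infinite, and it contains the character group of a quotient $\Zp$ of $\Gamma$. On the translate of this group by $\chi_1$, the element $\beta$ is given by a nonzero bounded power series in one variable. It has only finitely many zeros there.
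\end{proof}

The operator $\Theta$ acts on $M\otimes_\Lambda R_{n,h}$, as follows. Let $O_n$ be the Tate algebra over $\Qp$ in the variables $p^{n-2}\log[\gamma_i]$, for a basis $(\gamma_i)$ of $\Gamma$. An open subgroup of $\mathcal G$ acts trivially modulo $p^2$ on the lattice of $M\otimes_{\Lambda_n}O_n$ generated by $M$. So the action is locally analytic, and $\mathfrak g$ acts by derivations. Now extend $\Theta$ by letting it act as $-\sigma\partial_\sigma$ on $B_h\langle p^{n-2}\sigma\rangle$. This is consistent because $\varpi\circ\Theta=-\varpi$, and on the completions it gives the action of Section 3.

\subsection{Analytic functionals at a zero of $\omega$}

Fix $s\in Z$. Take a small disc $\mathsf D_0=\mathrm{Spa}\,L\langle x\rangle$ centred at $s$, with log structure at $x=0$. We require that $\omega=dF$ on $\mathsf D_0$ with $F(0)=0$, and that $\VV$ has a basis $(e_i)$ adapted to the filtration. Let $d_i$ be the degree of $e_i$.

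For good $\chi$, let $\alpha_{ijl}(\chi,a)\in\Qb$ be the coefficient of $\lambda^{-l}x^{-j}e_i$ in $\lambda^{w_a}\nabla_\lambda^{-1}v_a$, where $j\ge1$. By Griffiths transversality it vanishes unless $l\ge-d_i$.

\begin{lemma}\label{lem:functional}
There is an element $b\in B^+_\dR$ such that, for all $n,h,i,j$, there is an $R_{n,h}$-linear map $\phi_{ij}:N\otimes_\Lambda R_{n,h}\to R_{n,h}[1/\sigma]$ whose completion at every good $\chi\in\widehat\Gamma[p^n]$ satisfies
\begin{equation}\label{eq:phi}
\phi_{ij}(\lambda^{w_a}m_a)=e^{-\sigma b}\sum_{q=0}^{h-1}\alpha_{i,j,q-d_i}(\chi,a)\,t^q\sigma^{d_i-q}.
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R_{n,h}$.

\emph{Step 1: a small period.} Let $\DD_0$ be the universal pro-finite Kummer \'etale cover of $\mathsf D_{0,\Cp}$, with group $\Delta$. Choose a map $\DD_0\to\widetilde C$ sending a point $o$ above $x=0$ to $\tilde s$, and a compatible map $\Delta\to\pi$. The section $\ell-F(x)$ is horizontal, and $\ell$ and $F(x)-F(X)$ lie in $\Fil^1$. Hence
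$$\kappa=\frac{\ell-F(x)+F(X)}t\in\BB^+(\DD_0),\qquad\delta\kappa=\kappa+\varpi(\delta)+\frac{F(\delta X)-F(X)}t\quad(\delta\in\Delta).$$
Put $b=\kappa(o)$.

For $n'\ge n$ let $\Delta'\subset\Delta$ be the preimage of $p^{n'}\Gamma$. It contains the inertia at $s$, so it maps onto $\widehat{\mathbb Z}(1)$. Call the kernel $\Delta^0$. In $\widetilde C/p^{n'}\Gamma$, a small disc around the image of $\tilde s$ maps isomorphically onto a disc $\mathsf D\subset\mathsf D_{0,\Cp}$. Its preimage $\DD\subset\DD_0$ is a $\Delta'$-cover of $\mathsf D$, and $\DD/\Delta^0=\widetilde{\mathsf D}$.

As $\mathsf D$ shrinks, $\DD$ shrinks to the orbit $\Delta'o$. On this orbit $X=0$, so $\kappa-b$ takes values in $p^{n'}\varpi(\Gamma)$. Let $\mathbb A_h$ be the image of $\mathbb A_{\inf}$ in $\BB_h$. Modulo any power of $p$ it is an iterated extension of copies of $\mathcal O^+/p$, so a congruence on the orbit spreads to a neighbourhood. We can therefore choose $n'$ and then $\mathsf D$ so that
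$$\kappa-b\in p^n\mathbb A_h(\DD)\quad\text{and}\quad\varpi(\Delta')\subset p^n\mathbb A_h(\DD).$$
Then $\varepsilon=\exp(\sigma(\kappa-b))$ is a unit of $R_\DD=\Lambda\otimes_{\Lambda_n}\BB_h(\DD)\langle p^{n-2}\sigma\rangle$. Here $\Delta'$ acts only on $\BB_h(\DD)$, and
$$\delta\varepsilon=\psi(\delta)\,u_\delta\,\varepsilon,\qquad u_\delta=\exp\big(\lambda(F(\delta X)-F(X))\big).$$

\emph{Step 2: descent to power series.} Multiplication by $\varepsilon$ identifies $V\otimes R_\DD(\psi)$ with $V\otimes R_\DD$ carrying the action $\delta*=u_\delta^{-1}\delta$.

By (P1) and (P3), evaluation at $x=X$ identifies $V\otimes\BB_h(\DD)$ with the free module on the $t^{-d_i}e_i$. The group $\Delta^0$ fixes this basis. A generator $\tau$ of $\widehat{\mathbb Z}(1)$ with $\tau X=e^tX$ acts on it by the Taylor series $\exp(t\nabla_{x\partial_x})$.

Restrict a class $z\in N\otimes R$ to $\Delta'$ and multiply it by $\varepsilon$. By (P3) the result is inflated from a unique class of $\widehat{\mathbb Z}(1)$, with coefficients over $\BB_h(\widetilde{\mathsf D})$. Elements of this ring are series in the $X^y$, $y\in\mathbb Q_{\ge0}$. Discarding the non-integral exponents is a continuous projection that commutes with the twisted action. Project, and evaluate the cocycle at $\tau$. We get an element $\mathbf c(z)$ of
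$$P=\bigoplus_iR[\![X]\!]\,t^{-d_i}e_i,$$
well defined modulo $(e^{\mathcal E}-1)P$, where
$$\mathcal E=t\nabla_{x\partial_x}-\sigma XF'(X).$$

\emph{Step 3: inversion.} The operator $t\nabla_{x\partial_x}$ is nilpotent, since $t^h=0$ and the Hodge filtration is finite. Also $XF'(X)$ is nonzero and divisible by $X$. So $\mathcal E$ is $X$-adically topologically nilpotent on every $X^{-j}P$, and $(e^{\mathcal E}-1)/\mathcal E$ is an automorphism of each of these modules.

The operator $(\sigma XF')^{-1}t\nabla_{x\partial_x}$ is nilpotent for the same reason. Hence $\mathcal E$, and with it $e^{\mathcal E}-1$, is invertible on $P[1/\sigma X]$. The inverse maps $P$ into $(\sigma X)^{-\mu}P$ for some integer $\mu$.

Define $\phi_{ij}(z)$ to be the coefficient of $X^{-j}t^{-d_i}e_i$ in $-(e^{\mathcal E}-1)^{-1}\mathbf c(z)$. It does not depend on the representative $\mathbf c(z)$.

\emph{Step 4: comparison.} Let $\chi\in\widehat\Gamma[p^n]$ be good, drop the index $a$, and work modulo $\sigma^\nu$. By (P2), the class $t^{-w}m$ restricts to the torsor of primitives of $t^{-w}e^{-\lambda\ell}v$. Take the primitive that vanishes at $x=X$. Its cocycle is
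$$\delta\longmapsto-t^{-w}e^{-\lambda(\ell-F(x))}\int_X^{\delta X}e^{-\lambda F}v .$$
After multiplication by $\varepsilon$ this cocycle vanishes on $\Delta^0$ and involves only integral powers of $X$. By Taylor's formula its value at $\tau$ is
$$-e^{-\sigma b}\,t^{-w}e^{\lambda F(X)}\int_X^{e^tX}e^{-\lambda F}v=-e^{-\sigma b}\,\frac{e^{\mathcal E}-1}{\mathcal E}\Big(t^{1-w}\frac v{dx/x}\Big).$$
Now $\mathcal E$ is $t$ times the contraction of $\nabla_\lambda$ with $x\partial_x$. So $-(e^{\mathcal E}-1)^{-1}\mathbf c(t^{-w}m)$ has the same polar part as $e^{-\sigma b}t^{-w}\nabla_\lambda^{-1}v$, modulo $\sigma^{\nu-\mu}$. Let $\nu\to\infty$ and multiply by $\sigma^w$. Since $\lambda^{-l}=t^l\sigma^{-l}$, this is \eqref{eq:phi}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:polar}}

Let $\Xi$ be as in Lemma \ref{lem:Xi}. Fix $s\in Z$ and $\chi\in\Xi$, and choose $n$ so that $\chi$ and $\chi_1$ lie on one connected factor $R_h$ of $R_{n,h}$. The element $\beta$ is not a zero divisor in $R_h$. So $\phi_{ij}$, projected to this factor, kills the torsion of $N$ and defines a map $M\otimes R_h\to R_h[1/\sigma]$.

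On the module of such $R_h$-linear maps, consider the operator
$$(\mathfrak D\phi)(m)=(\sigma\partial_\sigma+\sigma b)\,\phi(m)+\phi(\Theta m).$$
By Lemma \ref{lem:classes}(3), it multiplies the $q$-th term of \eqref{eq:phi} by $d_i-q$. This holds at $\chi$ as well as at $\chi_1$.

Given $l\ge-d_i$, put $q=l+d_i$ and $h=q+1$. Apply to $\phi_{ij}$ a rational polynomial in $\mathfrak D$ that equals $1$ at $d_i-q$ and $0$ at $d_i-q'$ for $0\le q'<q$. At both characters only the $q$-th term remains. By the identity principle the resulting map is divisible by $t^q$. Divide it by $t^q\sigma^{d_i-q}$. We obtain an $R_1$-linear map $\Psi_{ijl}:M\otimes R_1\to R_1[1/\sigma]$ whose completions satisfy
$$\Psi_{ijl}(\lambda^{w_a}m_a)=e^{-\sigma b}\,\alpha_{ijl}(\chi',a)\qquad(\chi'=\chi_1,\ \chi).$$

Suppose that a finite $\Qb$-linear combination of the $\alpha_{ijl}(\chi_1,a)$, with coefficients independent of $a$, vanishes for every $a$. The same combination of the $\Psi_{ijl}$ then vanishes on a basis in the completion at $\chi_1$, so it is zero by the identity principle. Expanding at $\chi$, we find that the combination of the $\alpha_{ijl}(\chi,a)$ vanishes too.

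Thus each vector $(\alpha_{ijl}(\chi,a))_{i,j,l}$ lies in the span of the $r$ vectors $(\alpha_{ijl}(\chi_1,a'))_{i,j,l}$. \qed

\section{Proof of Theorem \ref{thm:lambda}}

The rest of the argument is algebraic. After passing to an infinite subset of $\Xi$, the integer $w_1$ is independent of $\chi$. For $\chi\in\Xi$, write the local forms of $v_1$ as $v=\sum_jv^{(j)}\lambda^j$, and put
\begin{equation}\label{eq:y}
y_\chi=-\sum_j\partial^j(v^{(j)}/\omega).
\end{equation}
By \eqref{eq:inverse}, the coefficient of $\lambda^{-1-l}$ in $\nabla_\lambda^{-1}v$ is $\partial^ly_\chi$ for all $l\ge0$.

On an overlap, two of the local series $\nabla^{-1}_\lambda v$ differ by a polynomial in $\lambda$. So $y_\chi$ is a global meromorphic section of $\VV$ on $C_\chi$, and it is an eigenvector with character $\chi^{\pm1}$. Away from $Z$ the form $\omega$ generates $\Omega^1(\log S)$, so all the $\partial^ly_\chi$ are regular there. By Proposition \ref{prop:polar}, for each $s\in Z$ the sequences
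$$\big(\text{polar part of }\partial^ly_\chi\text{ at }\tilde s\big)_{l\ge0}\qquad(\chi\in\Xi)$$
span a finite-dimensional space.

\subsection{The local variation}

Fix $s\in Z$. Choose a formal parameter $\xi$ with $F=\xi^e$, and a formal frame of $\VV$ in which $\nabla=d+\varrho\,d\xi/\xi$, with $\varrho$ constant and nilpotent. Let $\zeta$ be a primitive $e$-th root of unity. For a formal meromorphic section $y$, put
$$\mathrm{var}(y)=\exp(\varrho)\,y(\zeta\xi)-y(\xi).$$
Comparing coefficients shows that the kernel of $\mathrm{var}$ is $\ker\varrho\otimes\Qb(\!(F)\!)$.

\begin{lemma}\label{lem:var}
We have $\mathrm{var}(y_\chi)=0$ for all but finitely many $\chi\in\Xi$.
\end{lemma}

\begin{proof}
If $y=\sum c_n\xi^n$, then
$$\partial^ly=\sum_n\xi^{n-le}\prod_{i=0}^{l-1}\Big(\frac{n+\varrho}e-i\Big)c_n .$$
If all these sections are regular, then $c_n=0$ unless $e\mid n$, and $\varrho c_n=0$ for all $n$. So $\mathrm{var}(y)=0$. Thus $\mathrm{var}$ factors linearly through the sequence of polar parts, and the $\mathrm{var}(y_\chi)$ span a finite-dimensional $\Qb$-space.

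Let $\mathcal F\subset\Qb(\!(\xi)\!)$ be the field generated by $\Qb(C)$, by the entries of a matrix relating a rational frame of $\VV$ to the formal frame, and by the images of all these under $\xi\mapsto\zeta^i\xi$. It is finitely generated over $\Qb$.

Write $y_\chi=g_\chi y'_\chi$, where $g_\chi$ is a Kummer generator of $\Qb(C_\chi)$ and $y'_\chi$ is a meromorphic section on $C$. The entries of $\mathrm{var}(y_\chi)$ lie in
$$g_\chi(\xi)\,\mathcal F+g_\chi(\zeta\xi)\,\mathcal F .$$
By Kummer theory, the distinct lines $g\mathcal F$ spanned by roots of elements of $\mathcal F^\times$ are linearly independent. So a fixed finite set of these lines suffices to express all the entries of all the $\mathrm{var}(y_\chi)$.

The algebraic closure of $\Qb(C)$ in $\mathcal F$ is finite over $\Qb(C)$. Hence $\chi\mapsto g_\chi(\xi)\mathcal F$ has finite fibres. So does $\chi\mapsto g_\chi(\zeta\xi)\mathcal F$, since $\mathcal F$ is stable under $\xi\mapsto\zeta\xi$. For almost all $\chi$, neither line is in the finite set, and then $\mathrm{var}(y_\chi)=0$.
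\end{proof}

\subsection{End of the proof}

Choose $\chi\in\Xi$ such that $y=y_\chi$ has zero variation at every $s\in Z$. Let $\VV'$ be the subconnection of $\VV$ on $U_\chi$ generically spanned by the $\partial^ly$. By the semisimplicity in (P1), there is a horizontal projector $\mathrm{pr}$ onto $\VV'$.

Fix $s\in Z$. In the formal frame, $\mathrm{pr}$ is a constant matrix commuting with $\varrho$. Its image lies in $\ker\varrho$, because $y\in\ker\varrho\otimes\Qb(\!(F)\!)$. So $\mathrm{pr}\circ\varrho=0$, and by Lemma \ref{lem:classes}(2) the forms $\mathrm{pr}(v^{(j)})$ have no pole at $\tilde s$. They therefore have primitives $G_j\in\ker\varrho\otimes\Qb[\![\xi]\!]$, and \eqref{eq:y} gives
$$y=\mathrm{pr}(y)=-\sum_j(d/dF)^{j+1}G_j .$$
The operator $d/dF$ preserves exponents of $\xi$ modulo $e$, and it preserves $\Qb[\![F]\!]$. Since $y$ involves only exponents divisible by $e$, we get $y\in\ker\varrho\otimes\Qb[\![F]\!]$. So every $\partial^ly$ is regular at $\tilde s$. As $y$ is an eigenvector, the same holds at all points above $s$.

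All the $\partial^ly$ thus lie in the finite-dimensional space $H^0(C_\chi,\VV)$. Choose a nonzero polynomial $\mathcal P$ with $\mathcal P(\partial)y=0$, and represent $v_1$ by a single form $v$ on the affine curve $U_\chi$. Then
$$Y=\mathcal P(\lambda)\nabla_\lambda^{-1}v=\sum_jY_j\lambda^j$$
has no negative powers of $\lambda$, and $\nabla_\lambda Y=\mathcal P(\lambda)v$. In particular $\nabla Y_j-\omega Y_{j-1}$ is regular on $U_\chi$ for all $j$. A meromorphic section with regular derivative is regular, so by induction every $Y_j$ is regular on $U_\chi$.

Hence $\mathcal P(\lambda)$ kills the class of $v_1$. This contradicts Lemma \ref{lem:classes}(1), and Theorem \ref{thm:lambda} follows. \qed

\section{Selmer groups, Mordell--Weil groups and cycles}

We now derive the remaining theorems. For an abelian scheme $A$ we take $V=V_pA$, which is $R^1f_*\Qp(1)$ for the dual abelian scheme.

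\subsection{Proof of Theorem B}

Since $A(\bar k(\!(x)\!))\otimes\Qp/\Zp=0$, the Selmer group of a cover $U'$ with function field $K'$ is
$$\Sel_{K'}(A)_p=\ker\Big(H^1(U',A[p^\infty])\to\prod_{s}H^1(I_s,A[p^\infty])\Big),$$
where $s$ runs over the boundary of $U'$. Its rational Tate module is $H^1_!(U',V)$. The corank of its $G$-invariants is $\dim H^1_!(U',V)^G$, which is at most $\dim\mathcal T(U_{n_0},V)$. This proves (1).

For (2), apply Theorem \ref{thm:lambda} with $c=0$ on a finite cover where $V$ has unipotent monodromy. The invariants of an open subgroup of $H$ on $N_!\otimes Q$ are the common kernel of finitely many endomorphisms. So \eqref{eq:fibre} gives $H^1_!(U_{\bar k},V\otimes\chi)^{H'}=0$ for general $\chi$.

By Shapiro's lemma, the dual $\mathcal S$ of $\Sel_{K_\infty}(A)_p$ is computed by finite complexes of finite free $\Lambda$-modules. Its fibre at a general $\chi$ is therefore dual to $H^1_!(U_{\bar k},V\otimes\chi^{\pm1})$. Thus the finitely generated module $\mathcal S_{H'}$ has a zero fibre, and it is torsion. \qed

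\subsection{Proof of Theorem C}

Let $K_n$ be the function field of $U_n$ over $\Omega$. We may assume that $K_\infty=\bigcup K_n$. By the Lang--N\'eron theorem $A(K_n)$ is finitely generated. So the Kummer map embeds $A(K_n)\otimes\Qp$ in $H^1_!(U_n,V)$. Each point is defined over a finitely generated field of constants, so the image lies in $\mathcal T(U_n,V)$. By Theorem A, the rank of $A(K_n)$ is constant for $n\geq n_1$, say.

Next we bound the torsion. Embed $\bar k$ in $\mathbb C$. The commutator subgroup of the topological fundamental group of $U$ has no invariants in $H_1(A_u,\mathbb Q)$. Otherwise these invariants would have abelian, hence finite, monodromy, and would give an isotrivial factor \cite[\S\S4.1, 4.2]{Del}. So the commutator subgroup fixes only finitely many elements of $H_1(A_u,\mathbb Q/\mathbb Z)$, and $A(K_\infty)_{\mathrm{tors}}$ has finite order $m$.

For $P\in A(K_\infty)$ and $g\in\mathrm{Gal}(K_\infty/K_{n_1})$, the point $gP-P$ is torsion. Hence $mP\in A(K_{n_1})$, and $A(K_\infty)$ is finitely generated.

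For a $\Zp$-extension, the dual of $A(K_\infty)\otimes\Qp/\Zp$ is then free of finite rank over $\Zp$ and is killed by some $(1+T)^{p^n}-1$. The structure theorem gives the last assertion. \qed

\subsection{Proof of Theorem D}

Put $V=R^{2m-1}f_*\Qp(m)$. Since $U_n$ is affine, the Leray spectral sequence gives
$$0\to H^1(U_n,V)\to H^{2m}(\mathcal X_n,\Qp(m))\to H^0(U_n,R^{2m}f_*\Qp(m))\to0 .$$
The last term has bounded dimension. As $V$ is pure of weight $-1$, each $H^1(I_s,V)$ has weights at least $1$ \cite[\S1.8]{Weil}. So the classes of $H^1(U_n,V)$ with open stabilizer lie in $H^1_!$, and Theorem A bounds their dimension.

The spaces of classes with open stabilizer in $H^{2m}(\mathcal X_n,\Qp(m))$ thus have bounded dimension. They increase under pullback, so they stabilize. Algebraicity passes to higher layers by pullback and to lower layers by the trace. \qed

\appendix

\section{Eigenvectors in $\Lambda$-modules}

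Let $\Gamma\simeq\Zp^d$, $\Lambda=\Zp[\![\Gamma]\!]$ and $Q=\mathrm{Frac}\,\Lambda$. A \emph{flat} in $\widehat\Gamma$ is a coset of the character group of a torsion-free quotient of $\Gamma$.

\begin{theorem}[Monsky {\cite[\S\S1--2]{Mon}}]\label{thm:monsky}
The finite unions of flats are the closed sets of a noetherian topology on $\widehat\Gamma$, whose irreducible closed sets are the flats. The zero set of any element of $\Lambda$ is closed.
\end{theorem}

\begin{lemma}\label{lem:eigen}
Let a profinite group $H$ act continuously and linearly on a finitely generated $\Lambda$-module $N$. Suppose that for a dense set of $\chi$ the fibre $N\otimes_\chi\Qb$ has a nonzero vector with finite $H$-orbit. Then there are an open subgroup $H'$, a continuous homomorphism $c:H'\to\Gamma$ and a nonzero $z\in N\otimes Q$ such that $gz=[c(g)]z$ for all $g\in H'$.
\end{lemma}

\begin{proof}
The fibres have bounded dimension. By Jordan's theorem there is a $J\geq1$ such that $J$-th powers commute in every finite linear group of at most that dimension.

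Let $W\subset N\otimes Q$ be the subspace fixed by all commutators $[g^J,g'^J]$ with $g,g'\in H$. It is $H$-stable and is cut out by finitely many of them. So for general $\chi$ its fibre contains every vector with finite orbit. The Zariski closure of $H$ in $\mathrm{GL}(W)$ satisfies the identity $[g^J,g'^J]=1$, so its identity component is commutative. After shrinking $H$, we may assume that $H$ acts commutatively on $W$.

Triangularize this action over a finite extension $Q'$ of $Q$, and let $\mathbb I$ be the integral closure of $\Lambda$ in $Q'$. This is a complete local domain, finite over $\Lambda$. The diagonal characters $H\to\mathbb I^\times$ are continuous, and after shrinking $H$ they are residually trivial.

Characteristic polynomials specialize at general $\chi$. So one diagonal character $\eta$ has the following property: for a dense set of $\chi$, some extension $\tilde\chi:\mathbb I\to\Qb$ of $\chi$ sends $\eta(H)$ into $\mu_{p^\infty}$. No nonzero element of $\mathbb I$ is killed by all these $\tilde\chi$, because it divides a nonzero element of $\Lambda$.

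Fix $g\in H$. The minimal polynomial of $\eta(g)$ gives a nonzero element of $\Zp[\![\Gamma\times\Zp]\!]$ that vanishes at the characters $(\chi,\tilde\chi(\eta(g)))$. By Theorem \ref{thm:monsky}, these lie in finitely many proper flats. Hence a finite product of elements $[\gamma]\eta(g)^a-1$, with $(\gamma,a)\neq0$, is killed by every $\tilde\chi$. One of the factors is then zero, and for it $a\ne0$. So $\eta(g)^{p^j}\in[\Gamma]$ for some $j$.

We can take $j$ independent of $g$. Indeed, $Q'$ contains only finitely many $p$-power roots of unity. Moreover, if $\gamma\notin p\Gamma$ and $\zeta\in\mu_{p^\infty}$, then $Y^{p^i}-\zeta[\gamma]$ is irreducible over $Q(\zeta)$, since $[\gamma]$ is not a $p$-th power in $\mathbb F_p[\![\Gamma]\!]$. Such a polynomial therefore has a root in $Q'$ only if $p^i\le[Q':Q]$.

Thus $\eta^{p^j}=[c_0]$ for a continuous homomorphism $c_0:H\to\Gamma$. On an open subgroup we can write $c_0=p^jc$. There $\eta[c]^{-1}$ has finite order, so $\eta=[c]$ on a smaller open subgroup $H'$. This character takes values in $Q$ and occurs in the commutative action on $W$, so it has an eigenvector in $W$.
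\end{proof}

\end{document}
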